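\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,enumitem,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{examples}{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\tbze}{\bm{\tilde{\zeta}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\inte}{int}

\title{Critical tiltings of multitype Bienaymé--Galton--Watson trees: necessary and sufficient conditions}
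\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Condition a multitype Bienaymé--Galton--Watson tree on linear combinations of its numbers of vertices of each type. We ask when a critical offspring distribution produces the same conditioned trees. Thévenin, and then Poudevigne and Thévenin, proved that one does for entire generating functions, under further structural assumptions. We prove it under a condition which requires neither moments nor irreducibility. For conditioned forests, and for conditioned trees in the irreducible case, this is the weakest sufficient condition that is invariant under exponential tilting. In both settings we show that only exponential tiltings preserve the conditioned laws, and we obtain an exact criterion for each given conditioning. In the irreducible case, under our condition, the critical distributions form a point, a Euclidean space or a sphere.
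\end{abstract}

\section{Introduction}

A Bienaymé--Galton--Watson (BGW) tree conditioned on its size does not determine its offspring distribution. With a single type, replacing $\mu(k)$ by a multiple of $b^k\mu(k)$ does not change the tree conditioned to have $n$ vertices. It is known exactly when $b$ can be chosen so that the new distribution is critical, see Janson \cite[Sections 3 and 4]{Jan12}. Limit theorems for critical trees then apply to noncritical ones.

With $K$ types, the main limit theorems are again stated for critical trees \cite{Mie08,ADG18,Ste18,ABST25}, and there are many notions of size. Thévenin \cite{The23} considered trees conditioned on a linear function of their numbers of vertices of each type, and constructed a critical distribution giving the same conditioned trees. He needed four assumptions, and asked whether they could be lifted. Poudevigne and Thévenin \cite{PT25} removed three of them for irreducible and nonlocalized distributions, but still require entire generating functions.

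We replace the assumptions of both papers by an optimal one. We also prove the converse of the tilting construction, which allows us to show that in some cases there is no critical distribution of any kind, and to say exactly when there is only one.

\paragraph{General notation}
We write $\N=\{0,1,\ldots\}$, $\N^*=\N\setminus\{0\}$ and $[K]=\{1,\ldots,K\}$. The canonical basis of $\R^K$ is $(e_i)$, and $\one=(1,\ldots,1)$. Products, powers and exponentials of vectors are taken coordinatewise. An inequality $x\le y$ or $x<y$ between vectors holds in every coordinate. A set is \emph{decreasing} if it contains $x$ whenever it contains some $y\geq x$.

\section{Background on trees}
\label{sec:trees}

\subsection{Multitype plane trees}

A $K$-type tree is a rooted plane tree with finite degrees in which each vertex $v$ has a type $\ell(v)\in[K]$. The types of the children of $v$ form a word $w_v\in\cW_K:=\bigcup_{n\ge0}[K]^n$. A forest is a finite sequence of trees. For a finite tree or forest $T$, the vector $N(T)\in\N^K$ counts the vertices of each type. For a word $w=w_1\cdots w_n$ and a vector $b$, we put $b^w=b_{w_1}\cdots b_{w_n}$.

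\subsection{Multitype BGW trees}

A \emph{family} is a $K$-tuple $\bze=(\zeta^{(i)})_{i\in[K]}$ of probability distributions on $\cW_K$. In the $\bze$-BGW tree $\cT^{(i)}$, the root has type $i$, and vertices reproduce independently, with law $\zeta^{(j)}$ if their type is $j$. A finite tree $T$ with root type $i$ thus has probability
\[
P(T)=\prod_{v\in T}\zeta^{(\ell(v))}(w_v).
\]
Let $\bT_i$ be the set of finite trees with root type $i$ and $P(T)>0$. \textbf{Throughout the paper, we assume that no $\bT_i$ is empty}, that is, every type can occur in a finite tree. Such families are called finite in \cite{PT25}.

\paragraph{The type graph}
Draw an arrow $i\to j$ if $j$ occurs in a word of the support of $\zeta^{(i)}$. The strongly connected components of this graph are called \emph{classes}. The family is \emph{irreducible} if there is one class and at least one arrow. We say that $i$ \emph{leads to} $j$ if there is a path, possibly empty, from $i$ to $j$, and we let $A_i$ be the set of such $j$. A set $A$ of types is \emph{closed} if no arrow leaves it. The restriction $\bze|_A$ is then a family with type set $A$.

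A type $i$ is \emph{branching} if some tree of $\bT_i$ has two vertices of type $i$, neither of which is an ancestor of the other. The \emph{core} is the closed set
\[
B=\bigcup_{i\text{ branching}}A_i .
\]

Let $M=(m_{i,j})$ be the mean matrix, where $m_{i,j}\in[0,\infty]$ is the mean number of letters $j$ under $\zeta^{(i)}$. Let $\rho$ be the largest spectral radius of the blocks $(m_{i,j})_{i,j\in C}$, over all classes $C$, a block with an infinite entry having spectral radius $\infty$. When $M$ is finite, $\rho$ is its spectral radius. The family is subcritical, critical or supercritical according as $\rho<1$, $\rho=1$ or $\rho>1$.

\paragraph{Tiltings}
Set $\phi^{(i)}(b)=\sum_w\zeta^{(i)}(w)b^w$ and
\[
\Omega=\{b\in(0,\infty)^K:\ \phi^{(i)}(b)<\infty\text{ for all }i\}.
\]
The family is \emph{entire} if $\Omega=(0,\infty)^K$. For $b\in\Omega$, define the \emph{(exponential) tilting} $\bze_b$ and the vector $\kappa(b)\in\R^K$ by
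\[
\zeta_b^{(i)}(w)=\frac{\zeta^{(i)}(w)\,b^w}{\phi^{(i)}(b)},\qquad
\kappa_i(b)=\log\frac{b_i}{\phi^{(i)}(b)} .
\]
We write $M(b)$ and $\rho(b)$ for the mean matrix and spectral radius of $\bze_b$. The notation $\Omega_B$ and $\rho_B(b)$ refers to $\bze|_B$, the coordinates of $b$ outside $B$ being ignored.

We call $\bze_b$ \emph{heavy} if $\rho(b)<1$ and $b\notin\inte\Omega$. This means that $\bze_b$ is subcritical and that, for some type, the number of children has no exponential moment. Finally, if $q_i$ is the probability that $\cT^{(i)}$ is finite, then $\kappa(q)=\zero$, and $\bze_q$ describes the trees conditioned to be finite.

\subsection{Conditioning a $K$-type tree}

\paragraph{General conditionings}
Let $\Gamma$ be a real matrix with $K$ columns. We condition a tree or a forest on being finite and satisfying $\Gamma N=g$. The total size corresponds to $\Gamma=\one$.

\begin{definition}
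Two families $\bze,\tbze$ are \emph{$\Gamma$-equivalent} \cite{The23} if
\begin{enumerate}[label=(\roman*),nosep]
\item $\zeta^{(i)}$ and $\tilde\zeta^{(i)}$ have the same support for each $i$;
\item for each root type, and each $g$ of positive probability under $\bze$, the two conditioned trees have the same law.
\end{enumerate}
They are \emph{strongly $\Gamma$-equivalent} if (ii) also holds for forests of independent trees with any prescribed sequence of root types.
\end{definition}

\paragraph{History and results}
For $K=1$ and a branching type, a critical tilting exists if and only if $\nu:=\sup_{b\in\Omega}\rho(b)\ge1$ \cite{Jan12}. Pénisson \cite{Pen16} used tiltings when $\Gamma$ is the identity. The main theorem of \cite{The23} provides a critical $\Gamma$-equivalent family under the following assumptions:
\begin{itemize}[nosep,leftmargin=3.5em]
\item[(A.1)] $\bze$ is entire;
\item[(A.2)] every $\zeta^{(i)}$ charges the empty word;
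\item[(A.3)] for each $i$, $b_i\partial_i\phi^{(i)}(b)\ge\phi^{(i)}(b)$ for large $b_i$, uniformly in the other coordinates;
\item[(B)] the row space of $\Gamma$ contains a vector of $(\N^*)^K$ with a coordinate equal to $1$.
\end{itemize}
It also gives uniqueness when, in addition, $\bze$ is irreducible and $\Gamma$ has rank one.

Poudevigne and Thévenin \cite{PT25} prove existence for every nonzero integer matrix $\Gamma$, provided that $\bze$ is entire, irreducible, has a branching type, and is \emph{nonlocalized}. The last condition means that there is no $d\ne\zero$ for which $\sum_kd_{w_k}$ is deterministic under every $\zeta^{(i)}$. They parametrize the critical tiltings by asymptotic directions, and give a non-entire supercritical counterexample. Neither paper describes the $\Gamma$-equivalent families. For monotype trees conditioned on the numbers of vertices with given degrees, such a description is due to Abraham, Bi and Delmas \cite{ABD23}.

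\medskip
We now state our results. Set
\[
V=(\ker\Gamma\cap\Z^K)^\perp .
\]
This space contains the rows of $\Gamma$, and is spanned by them when $\Gamma$ is rational. A \emph{$\Gamma$-tilting} of $\bze$ is a family $\bze_b$ with $\kappa(b)\in V$. We call $\Gamma$ \emph{effective} if $\Gamma N$ is not constant on $\bT_i$ for some branching type $i$. Our conditions on $\bze$ are as follows.
\begin{enumerate}[label=(\textbf{H.\arabic*}),leftmargin=3.8em]
\item\label{H1} The core is nonempty and contains every cycle of the type graph, loops included.
\item\label{H2} No tilting is heavy: $\rho(b)\ge1$ for all $b\in\Omega\setminus\inte\Omega$.
\item\label{H3} If $b\in\Omega_B$ and $\rho_B(b)\le1$, then $b\in\Omega$.
\end{enumerate}
Entire families satisfy \ref{H2} and \ref{H3}. Families with $B=[K]$ satisfy \ref{H1} and \ref{H3}. For a single branching type, \ref{H2} is the condition $\nu\ge1$.

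\begin{theorem}
\label{thm:main}
The following assertions are equivalent.
\begin{enumerate}[label=(\alph*),nosep]
\item The family $\bze$ satisfies \ref{H1}--\ref{H3}.
\item There is a branching type and, for every effective $\Gamma$, every tilting of $\bze$ has a critical $\Gamma$-tilting.
\item Every tilting of $\bze$ is strongly $\one$-equivalent to a critical family.
\end{enumerate}
If $\bze$ is irreducible, the word ``strongly'' can be omitted.

When these assertions hold and $\Gamma$ is any real matrix, a critical family $\Gamma$-equivalent to $\bze$ exists if and only if $\Gamma$ is effective or $\bze_q$ is critical.
\end{theorem}

\begin{examples}
(1) Under (A.2) and (A.3), letting $b_j\to0$ for $j\neq i$ shows that $\zeta^{(i)}$ charges a word $i\cdots i$ of length at least $2$. Hence all types are branching, and (B) makes $\Gamma$ effective. So Theorem~\ref{thm:main} contains the existence result of \cite{The23}.

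(2) Under the assumptions of \cite{PT25}, all types are branching. If $\langle\gamma,N\rangle$ equals a constant $d_i$ on each $\bT_i$, then $d_i=\gamma_i+\sum_kd_{w_k}$ on the support of $\zeta^{(i)}$, so that $d=\zero$ and $\gamma=\zero$. Thus every real $\Gamma\neq0$ is effective, and Theorem~\ref{thm:main} contains the existence result of \cite{PT25} quoted above.

(3) Let $(p_{i,j})$ be a stochastic matrix with positive entries, and let $\phi^{(i)}(b)=\psi_i(\sum_jp_{i,j}b_j)$. Here $\psi_i$ generates a law on $\N$ which charges $0$ and either is geometric or has infinite mean. These families satisfy \ref{H1}--\ref{H3} and are not entire.
\end{examples}

The necessity in Theorem~\ref{thm:main} rests on the following description of the equivalence classes.

\begin{theorem}
\label{thm:rigid}
Let $\Gamma$ be any real matrix.
\begin{enumerate}[label=(\roman*),nosep]
\item The families strongly $\Gamma$-equivalent to $\bze$ are exactly its $\Gamma$-tiltings.
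\item If some branching type leads to all types, the families $\Gamma$-equivalent to $\bze$ are exactly its $\Gamma$-tiltings.
\end{enumerate}
\end{theorem}

In these two settings, the next theorem decides existence for a fixed pair $(\bze,\Gamma)$, whether or not \ref{H1}--\ref{H3} hold.

\begin{theorem}
\label{thm:fixed}
Set $\cD=\kappa(\Omega)$ and $\cH=\{\kappa(b):\bze_b\text{ is heavy}\}$. Then $\bze$ has a critical $\Gamma$-tilting if and only if $V\cap\cD\cap\partial\cD\not\subset\cH$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item Suppose that $V=\R\gamma$, where either $\gamma>\zero$, or $\zero\neq\gamma\ge\zero$ and $\bze$ is irreducible with a branching type. Let $t^*=\sup\{t:t\gamma\in\cD\}$. There is at most one critical $\Gamma$-tilting. There is one if and only if $t^*<\infty$, $t^*\gamma\in\cD$ and no $\Gamma$-tilting is heavy. The first two conditions always hold under \ref{H1} and \ref{H3}.
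\item If $V=\R^K$, a critical $\Gamma$-tilting exists if and only if $\rho(b)\ge1$ for some $b\in\Omega$. In particular, every supercritical family has one.
\item For every $\Gamma$ with $V\ne\R^K$, there is a supercritical family with full support which is not $\Gamma$-equivalent to any critical family.
\end{enumerate}
\end{theorem}

We turn to uniqueness. For irreducible $\bze$, let $W$ be the span of the vectors $N(T)-N(T')$, for $T,T'\in\bT_1$, and set $r=\dim V-\dim(V\cap W^\perp)$. When $\Gamma$ is rational and $\bze$ is nonlocalized, $r$ is the rank of $\Gamma$.

\begin{theorem}
\label{thm:unique}
Let $\bze$ be irreducible and satisfy \ref{H1}--\ref{H3}, and let $\Gamma$ be effective. Let $\cC$ be the set of critical families $\Gamma$-equivalent to $\bze$, with the topology of pointwise convergence.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\bze$ is critical and the left Perron eigenvector of $M$ is orthogonal to $V$, then $\cC=\{\bze\}$.
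\item Otherwise, $\cC$ is homeomorphic to $\R^{r-1}$ if $\langle\gamma,N\rangle$ is nonconstant and bounded below on $\bT_1$ for some $\gamma\in V$, and to the sphere $\mathbb S^{r-1}$ if there is no such $\gamma$.
\end{enumerate}
\end{theorem}

For instance, let $K=2$ and let $\bze$ be entire and noncritical, with full support. There is one critical family for the conditioning on $N_1$, there are exactly two for $N_1-N_2$, and there is a curve of them for $(N_1,N_2)$.

\paragraph{Overview of the paper}
Section~\ref{sec:tiltings} proves Theorem~\ref{thm:rigid}, and settles a conjecture of \cite{The23} on supports. Theorems~\ref{thm:main} and~\ref{thm:fixed} are proved in Section~\ref{sec:existence}, and uniqueness is studied in Section~\ref{sec:unique}. Section~\ref{sec:questions} describes what remains open.

\section{Exponential tiltings}
\label{sec:tiltings}

We start from the change of measure used in \cite[Section 3]{The23}. Let $P_b$ be the probability of a tree under $\bze_b$. Every vertex except the root is a letter of exactly one word $w_v$, so
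\begin{equation}
\label{eq:change}
P_b(T)=P(T)\,e^{\langle\kappa(b),N(T)\rangle}/b_i,\qquad T\in\bT_i .
\end{equation}

\subsection{Contexts}

Take a tree of $\bT_i$, choose some vertices, none of which is an ancestor of another, and replace their subtrees by \emph{holes} which keep their types. We call the result a \emph{context} with root type $i$. For a context $U$, the quantities $P(U)$ and $N(U)$ are computed on the vertices that are not holes. Filling holes with trees or contexts of the right root types multiplies the values of $P$ and adds the values of $N$. Since no $\bT_k$ is empty, $i$ leads to $j$ if and only if there is a context with root type $i$ and a single hole, of type $j$.

\begin{lemma}
\label{lem:context}
Let $i$ be branching and let $j_1,\ldots,j_n\in A_i$. There is a context with root type $i$ and exactly $n$ holes, whose types are $j_1,\ldots,j_n$ in some order.
\end{lemma}

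\begin{proof}
There is a context with root type $i$ and two holes of type $i$. By iterating it and filling the superfluous holes, we obtain one with $n$ holes of type $i$. Insert in the $k$-th hole a context with a single hole, of type $j_k$.
\end{proof}

\subsection{Equivalent families are tiltings}

Let $A$ be closed. We say that $\tbze$ is a \emph{$\Gamma$-tilting on $A$} if there are $b>\zero$ and $c\in V$ such that
\begin{equation}
\label{eq:onA}
\tilde\zeta^{(j)}(w)=\zeta^{(j)}(w)\,b^w e^{c_j}/b_j,\qquad j\in A,\ w\in\cW_K .
\end{equation}
Summing over $w$ gives $\phi^{(j)}(b)=b_je^{-c_j}$ for $j\in A$. For $A=[K]$, this is therefore the earlier notion.

When $\tbze$ has the same supports as $\bze$, put $H(T)=\log(\tilde P(T)/P(T))$ for $T\in\bigcup_j\bT_j$, where $\tilde P$ refers to $\tbze$. Extend $H$ additively to forests. The two families are $\Gamma$-equivalent if and only if $H(T)$ depends only on the root type and on $\Gamma N(T)$. They are strongly $\Gamma$-equivalent if and only if the same holds for forests.

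\begin{lemma}
\label{lem:linear}
Let $A$ be closed. Suppose that $H(F)=H(F')$ for any two forests made of trees of $\bigcup_{j\in A}\bT_j$ which have the same number of roots of each type and satisfy $\Gamma N(F)=\Gamma N(F')$. Then $\tbze$ is a $\Gamma$-tilting on $A$.
\end{lemma}

\begin{proof}
The space $V$ is defined by integer equations, so it is the row space of an integer matrix $\Gamma'$. We have $\ker\Gamma'=V^\perp\subset\ker\Gamma$. To each $T\in\bT_j$ with $j\in A$, associate the integer vector $\sigma(T)=(e_j,\Gamma'N(T))$.

Consider a finite relation $\sum_kn_k\sigma(T_k)=0$ with $n_k\in\Z$. Let $F$ contain $n_k$ copies of $T_k$ for each positive $n_k$, and let $F'$ contain $-n_k$ copies for each negative $n_k$. The assumption applies to $F$ and $F'$, and gives $\sum_kn_kH(T_k)=0$. Real relations between finitely many integer vectors are spanned by the integer relations. Hence $\sigma(T)\mapsto H(T)$ extends to a linear form. In other words, there are $c\in V$ and $b>\zero$ with
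\[
H(T)=\langle c,N(T)\rangle-\log b_j,\qquad T\in\bT_j,\ j\in A .
\]
Let $w=w_1\cdots w_n$ be in the support of $\zeta^{(j)}$. Choose $T_k\in\bT_{w_k}$, and let $T\in\bT_j$ have $T_1,\ldots,T_n$ as the subtrees of its root. Then
\[
\log\frac{\tilde\zeta^{(j)}(w)}{\zeta^{(j)}(w)}=H(T)-\sum_kH(T_k)=c_j-\log b_j+\sum_k\log b_{w_k},
\]
which is \eqref{eq:onA}.
\end{proof}

\begin{proposition}
\label{prop:local}
If $\tbze$ is $\Gamma$-equivalent to $\bze$, then it is a $\Gamma$-tilting on $A_i$ for every branching type $i$. The converse holds when $B=[K]$.
\end{proposition}

\begin{proof}
Let $F,F'$ be as in Lemma~\ref{lem:linear}, with $A=A_i$. By Lemma~\ref{lem:context}, there is a context with root type $i$ whose holes can be filled by the trees of $F$, and also by those of $F'$. The two resulting trees $T,T'\in\bT_i$ satisfy $\Gamma N(T)=\Gamma N(T')$. Thus $H(F)-H(F')=H(T)-H(T')=0$, and Lemma~\ref{lem:linear} applies.

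For the converse, apply \eqref{eq:change} to each $\bze|_{A_i}$. If $c\in V$, then $\langle c,N\rangle$ is a function of $\Gamma N$, so $H$ depends only on the root type and on $\Gamma N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Multiplying \eqref{eq:change} over the trees of a forest shows that every $\Gamma$-tilting is strongly $\Gamma$-equivalent to $\bze$. The converse in (i) is Lemma~\ref{lem:linear} with $A=[K]$. The converse in (ii) is Proposition~\ref{prop:local}.
\end{proof}

\subsection{Equality of supports}

It is conjectured in \cite{The23}, see (Q.6) there, that condition (ii) in the definition of $\Gamma$-equivalence implies condition (i) when $\Gamma$ is a row of nonnegative integers. This fails without branching. Take $\Gamma=(1,1)$, $\phi^{(1)}=\tilde\phi^{(1)}=(1+b_2)/2$, $\phi^{(2)}=b_1$ and $\tilde\phi^{(2)}=(1+b_1)/2$. All trees are alternating paths, determined by their root type and size, so (ii) holds while (i) does not. The next result proves the conjecture for irreducible families with a branching type and $\Gamma\ne0$, since such a $\Gamma$ is effective by Lemma~\ref{lem:context}.

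\begin{proposition}
Suppose that a branching type $i$ of $\bze$ leads to all types, and that $\Gamma$ is an effective row of integers. Then condition (ii) implies condition (i).
\end{proposition}

\begin{proof}
By (ii), every tree of every $\bT_j$ has positive probability under $\tbze$. So the supports of $\tbze$ contain those of $\bze$. If one inclusion is strict, there is a finite tree $T'$, of root type $j$ say, with $\tilde P(T')>0=P(T')$. Choose $T\in\bT_j$ and set $d=\Gamma N(T')-\Gamma N(T)$. Since $\Gamma$ is effective and $i$ leads to all types, there are $S,S'\in\bT_i$ with $m:=\Gamma N(S)-\Gamma N(S')\ne0$. Exchanging them if needed, we may assume that $md\ge0$.

Let $F$ consist of $|m|$ copies of $T$ and $|d|$ copies of $S$. Let $F'$ consist of $|m|$ copies of $T'$ and $|d|$ copies of $S'$. Then $\Gamma N(F)=\Gamma N(F')$. Inserting $F$ and $F'$ in a common context gives two trees with the same root type and the same value of $\Gamma N$. The first has positive probability under $\bze$, and the second has positive probability under $\tbze$ only. This contradicts (ii).
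\end{proof}

\section{Existence of a critical exponential tilting}
\label{sec:existence}

We parametrize tiltings by $c=\kappa(b)$ and look for critical ones on the boundary of $\cD$. Up to sign, $\cD$ is the convex set studied in \cite{PT25}, where its boundary is identified with the critical tiltings under the assumptions recalled above. In general there are two obstructions: $\cD$ may fail to be closed, and a boundary point may be heavy.

\subsection{The setting}

We use the classical extinction criterion \cite[Chapter II, Theorems 7.1 and 10.1]{Har63}: an irreducible process with finite means, in which it is not true that all individuals have exactly one child, dies out almost surely if and only if its spectral radius is at most $1$.

\begin{lemma}
\label{lem:extinct}
The trees $\cT^{(i)}$ are all almost surely finite if and only if $\rho\le1$. A class with no branching type has spectral radius less than $1$. In particular, $\bze$ is critical if and only if $B\neq\emptyset$ and $\bze|_B$ is critical.
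\end{lemma}

\begin{proof}
An infinite tree has an infinite branch, whose types eventually stay in one class. So all trees are almost surely finite if and only if, for each class $C$, the process obtained by erasing the letters outside $C$ dies out almost surely. In this process some type can be childless, since finite trees exist. If $C$ has no cycle, the process dies at once. If it has a cycle and finite means, the classical criterion applies. If one of its means is infinite, replacing all sufficiently long words by the empty word gives a smaller process which has finite means and is supercritical. This proves the first claim.

If $C$ has no branching type, each word produced by a type of $C$ has at most one letter in $C$. The block of $C$ is then zero, or irreducible and substochastic with a row sum less than $1$. This proves the second claim, and the third follows.
\end{proof}

For $c\in\R^K$, define the partition functions
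\[
Z_i(c)=\sum_{T\in\bT_i}P(T)e^{\langle c,N(T)\rangle}\in(0,\infty].
\]
Decomposing at the root gives
\begin{equation}
\label{eq:Z}
Z_i(c)=e^{c_i}\phi^{(i)}(Z(c)).
\end{equation}
Normalizing tree weights by their partition functions is a standard device, see for instance \cite{Chi99}. Here it gives the following.

\begin{lemma}
\label{lem:Z}
\begin{enumerate}[label=(\roman*),nosep]
\item If $b\in\Omega$ and $c\le\kappa(b)$, then $Z(c)\le b$.
\item We have $\cD=\{c:Z_i(c)<\infty\text{ for all }i\}$. This set is convex, decreasing, and contains $\zero$. For $c\in\cD$, we have $Z(c)\in\Omega$ and $\kappa(Z(c))=c$.
\item For $b\in\Omega$, we have $\rho(b)\le1$ if and only if $b=Z(\kappa(b))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z^{[n]}$ be the sums restricted to trees with at most $n$ generations. Then $Z^{[0]}=\zero$ and $Z_i^{[n+1]}=e^{c_i}\phi^{(i)}(Z^{[n]})$. In (i) we have $e^{c_i}\phi^{(i)}(b)\le b_i$, so $Z^{[n]}\le b$ by induction. This proves (i). Assertion (ii) follows from (i) and \eqref{eq:Z}, since each $Z_i$ is convex and nondecreasing. By \eqref{eq:change}, the $\bze_b$-BGW tree with root type $i$ is finite with probability $Z_i(\kappa(b))/b_i$. So (iii) follows from Lemma~\ref{lem:extinct}.
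\end{proof}

For $c\in\cD$, write $\bze[c]=\bze_{Z(c)}$. In particular, $\bze[\zero]=\bze_q$. Tilting $\bze_b$ by $b'$ gives $\bze_{bb'}$, and the function $\kappa$ associated with $\bze_b$ is $b'\mapsto\kappa(bb')-\kappa(b)$. By Lemma~\ref{lem:Z}, the $\Gamma$-tiltings of $\bze_b$ with spectral radius at most $1$ are therefore exactly the families
\begin{equation}
\label{eq:param}
\bze[c],\qquad c\in(\kappa(b)+V)\cap\cD .
\end{equation}

\subsection{The tilted mean matrix}

For irreducible systems with one parameter, the alternative in the next lemma appears in Bell, Burris and Yeats \cite{BBY10}.

\begin{lemma}
\label{lem:boundary}
Let $c\in\cD$. Then $c\in\inte\cD$ if and only if $\rho(Z(c))<1$ and $Z(c)\in\inte\Omega$. Equivalently, $c\in\partial\cD$ if and only if $\bze[c]$ is critical or heavy.
\end{lemma}

\begin{proof}
Put $b=Z(c)$. Suppose that $c+\varepsilon\one\in\cD$ for some $\varepsilon>0$. Then $Z(c+\varepsilon\one)\ge e^\varepsilon b$ lies in $\Omega$, so $b\in\inte\Omega$. By \eqref{eq:change}, the number of vertices of each $\bze[c]$-BGW tree has an exponential moment, hence a finite mean. Thus $\sum_nM(b)^n$ converges, and $\rho(b)<1$.

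Conversely, suppose that $b\in\inte\Omega$ and $\rho(b)<1$. The map $\theta\mapsto\kappa(be^\theta)$ is smooth near $\zero$, with Jacobian $I-M(b)$ at $\zero$. This matrix is invertible. By the inverse function theorem, $\cD=\kappa(\Omega)$ contains a neighbourhood of $c$.
\end{proof}

In the irreducible case we will also need the following variant of the antichain argument of \cite{BBY10}.

\begin{lemma}
\label{lem:strict}
Let $\bze$ be irreducible with a branching type. If $b\in\Omega$, $c\le\kappa(b)$ and $b\ne Z(c)$, then $c\in\inte\cD$.
\end{lemma}

\begin{proof}
Put $z=Z(c)\le b$. If $z_j<b_j$ and $i\to j$, then $z_i=e^{c_i}\phi^{(i)}(z)<e^{c_i}\phi^{(i)}(b)\le b_i$. By irreducibility $z<b$, so $z\in\inte\Omega$. With $v_i=b_i/z_i-1>0$, we have
\[
1+v_i\ \ge\ \frac{e^{c_i}\phi^{(i)}(b)}{z_i}\ =\ \sum_w\zeta_z^{(i)}(w)(\one+v)^w\ \ge\ 1+(M(z)v)_i .
\]
The last inequality is strict for any type that can have at least two children. Pairing with the positive left Perron eigenvector of $M(z)$ gives $\rho(z)<1$. Now apply Lemma~\ref{lem:boundary}.
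\end{proof}

\subsection{The role of the core}

Let $\cD_B=\{c\in\R^K:Z_j(c)<\infty\text{ for all }j\in B\}$. This is a decreasing set which contains $\cD$.

\begin{lemma}
\label{lem:closed}
The set $\cD_B$ is closed. Let $i$ be branching. If $\cD_B$ contains a half-line with direction $\gamma$, then $\langle\gamma,N\rangle$ is bounded above on $\bT_i$. If it contains a line with direction $\gamma$, then $\langle\gamma,N\rangle$ is constant on $\bT_i$.
\end{lemma}

\begin{proof}
Let $i$ be branching and $j\in A_i$. Take a context $U$ with root type $i$ and two holes, of types $i$ and $j$. Filling it in all possible ways gives $Z_i(c)\ge P(U)e^{\langle c,N(U)\rangle}Z_i(c)Z_j(c)$. Hence
\begin{equation}
\label{eq:bound}
Z_j(c)\le P(U)^{-1}e^{-\langle c,N(U)\rangle},\qquad c\in\cD_B .
\end{equation}
By Fatou's lemma, the bound extends to the closure of $\cD_B$. So this set is closed.

Take $j=i$. Then \eqref{eq:bound} gives $P(U)P(T)e^{\langle c,N(U)+N(T)\rangle}\le1$ for all $T\in\bT_i$ and $c\in\cD_B$. Along a half-line with direction $\gamma$, this forces $\langle\gamma,N(T)\rangle\le-\langle\gamma,N(U)\rangle$. Along a line, it forces equality.
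\end{proof}

\begin{lemma}
\label{lem:core}
Suppose that $B\ne\emptyset$. Then $\cD=\cD_B$ if and only if \ref{H1} and \ref{H3} hold.
\end{lemma}

\begin{proof}
Suppose first that some $j\notin B$ lies on a cycle. There is a context $U$ with root type $j$, a single hole of type $j$, and $N_j(U)\ge1$. From $Z_j(se_j)\ge P(U)e^{sN_j(U)}Z_j(se_j)$, we get $Z_j(se_j)=\infty$ for large $s$. But $se_j\in\cD_B$, since $j$ does not occur in trees rooted in $B$. So $\cD\neq\cD_B$.

We may now assume \ref{H1}. List the types outside $B$ as $j_1,\ldots,j_m$, in such a way that every arrow from $j_k$ ends in $B_k:=B\cup\{j_1,\ldots,j_{k-1}\}$. By \eqref{eq:Z},
\begin{equation}
\label{eq:step}
Z_{j_k}(c)=e^{c_{j_k}}\phi^{(j_k)}(b)\qquad\text{whenever $b$ and $Z(c)$ agree on $B_k$}.
\end{equation}

Assume \ref{H3} and let $c\in\cD_B$. Suppose that $Z(c)$ is finite on $B_k$. Let $b$ equal $Z(c)$ on $B_k$ and $1$ elsewhere. Lemma~\ref{lem:Z}, applied to $\bze|_B$, gives $b\in\Omega_B$ and $\rho_B(b)\le1$. Hence $b\in\Omega$, and $Z_{j_k}(c)<\infty$ by \eqref{eq:step}. By induction, $c\in\cD$.

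Conversely, assume that $\cD=\cD_B$, and let $b\in\Omega_B$ with $\rho_B(b)\le1$. Set $c_i=\log(b_i/\phi^{(i)}(b))$ if $\phi^{(i)}(b)<\infty$, and $c_i=0$ otherwise. Lemma~\ref{lem:Z}, applied to $\bze|_B$, shows that $Z(c)=b$ on $B$. So $c\in\cD_B=\cD$. If $Z(c)=b$ on $B_k$, then \eqref{eq:step} gives first $\phi^{(j_k)}(b)<\infty$, and then $Z_{j_k}(c)=b_{j_k}$. By induction, $b\in\Omega$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(a)$\Rightarrow$(b).} Let $b\in\Omega$ and let $\Gamma$ be effective. Choose a row $\gamma$ of $\Gamma$ and a branching type $i$ such that $\langle\gamma,N\rangle$ is not constant on $\bT_i$. By Lemmas~\ref{lem:closed} and~\ref{lem:core}, $\cD$ is closed and does not contain the line $\kappa(b)+\R\gamma$. Since $\kappa(b)\in\cD$, this line contains a point $c\in\cD\cap\partial\cD$. By Lemma~\ref{lem:boundary} and \ref{H2}, the family $\bze[c]$ is critical. By \eqref{eq:param}, it is a $\Gamma$-tilting of $\bze_b$.

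\emph{(b)$\Rightarrow$(c).} The total size is effective as soon as there is a branching type. Apply Theorem~\ref{thm:rigid}(i).

\emph{(c)$\Rightarrow$(a).} By Lemma~\ref{lem:extinct}, $B\ne\emptyset$. Let $c\in\cD_B$. For large $s$ we have $c-s\one\le\zero$, so $c-s\one\in\cD$. Apply (c) to the tilting $\bze[c-s\one]$. By Theorem~\ref{thm:rigid}(i) and \eqref{eq:param}, there is $t\in\R$ such that $c+t\one\in\cD$ and $\bze[c+t\one]$ is critical. Its restriction to $B$ is critical too. Lemma~\ref{lem:boundary}, applied to $\bze|_B$, gives $c+t\one\notin\inte\cD_B$. As $\cD_B$ is decreasing and contains $c$, we must have $t\ge0$. Thus $c\in\cD$. This shows that $\cD=\cD_B$, so \ref{H1} and \ref{H3} hold by Lemma~\ref{lem:core}.

If moreover $c\in\partial\cD$, then $t>0$ is impossible, so $\bze[c]$ is critical. By Lemmas~\ref{lem:Z} and~\ref{lem:boundary}, any heavy tilting would be of the form $\bze[c]$ with $c\in\cD\cap\partial\cD$. So there is none, which is \ref{H2}.

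If an irreducible family is $\one$-equivalent to a critical one, it has a branching type by Lemma~\ref{lem:extinct}. The equivalence is then strong, by Theorem~\ref{thm:rigid}.

It remains to prove the last assertion. If $\Gamma$ is effective, use (b). If $\bze_q$ is critical, use $\bze_q$, which is a $\Gamma$-tilting for every $\Gamma$. Conversely, suppose that $\Gamma$ is not effective and that $\tbze$ is critical and $\Gamma$-equivalent to $\bze$. For a branching root type $i$, the only conditioning of positive probability is the conditioning on being finite. The $\tbze$-BGW tree with root type $i$ is almost surely finite, so it has the law of the $\bze_q$-BGW tree. Hence $\tbze$ and $\bze_q$ agree on $A_i$, and therefore on $B$. By Lemma~\ref{lem:extinct}, $\bze_q$ is critical.
\end{proof}

\subsection{A fixed conditioning}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemma~\ref{lem:Z}(iii), $\bze[c]$ is heavy if and only if $c\in\cH$. The general criterion then follows from \eqref{eq:param} and Lemma~\ref{lem:boundary}.

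(i) Let $t<t^*$, and choose $t'>t$ with $t'\gamma\in\cD$. Then $t\gamma\in\inte\cD$. Indeed, if $\gamma>\zero$, this holds because $\cD$ is decreasing. In the other case, apply Lemma~\ref{lem:strict} to $c=t\gamma$ and $b=Z(t'\gamma)\ne Z(t\gamma)$. So $V\cap\cD\cap\partial\cD$ equals $\{t^*\gamma\}$ if $t^*<\infty$ and $t^*\gamma\in\cD$, and is empty otherwise. This gives the criterion and the uniqueness. Under \ref{H1} and \ref{H3}, Lemma~\ref{lem:context} shows that $\langle\gamma,N\rangle$ is unbounded on $\bT_i$ for branching $i$. By Lemmas~\ref{lem:closed} and~\ref{lem:core}, the set $\{t:t\gamma\in\cD\}$ is then closed and bounded above.

(ii) The condition is clearly necessary, and we only need to treat the case $\rho(b)>1$. As $-\one\in\inte\cD$, the point $z=Z(-\one)$ lies in $\inte\Omega$ and $\rho(z)<1$. The set $\log\Omega$ is convex, so $b(s)=z^{1-s}b^s$ lies in $\inte\Omega$ for $s\in[0,1)$. Hence $\rho(b(s))$ is continuous on $[0,1)$. As $s\to1$, dominated convergence gives $\phi^{(i)}(b(s))\to\phi^{(i)}(b)$, and Fatou's lemma gives $\liminf M(b(s))\ge M(b)$ entrywise. Thus $\liminf\rho(b(s))\ge\rho(b)>1$, and $\rho(b(s))=1$ for some $s$.

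(iii) Choose $u\in\ker\Gamma\cap\Z^K$ such that $J=\{i:u_i>0\}$ is nonempty. Put $m=\sum_{i\in J}u_i$ and $x=\prod_{i\in J}b_i^{u_i}$. Let $\psi$ be the generating function of a law on $\cW_K$ with full support and mean length at most $1/2$, which gives mass of order $n^{-3}$ to each constant word of length $n$. For $0<\delta<1/4$, consider a family with
\[
\phi^{(i)}(b)=\delta+\delta\psi(b)+(1-2\delta)x^2\quad(i\in J),\qquad
\phi^{(i)}(b)=\frac{1+\psi(b)}2\quad(i\notin J).
\]
It has full support, and $\Omega=(0,1]^K$.

Let $b\in\Omega$ and $y=(1-2\delta)x^2$. For $i\in J$ we have $\delta\le\phi^{(i)}(b)\le2\delta+y$. The spectral radius is at least the smallest row sum of the $J\times J$ block of $M(b)$, and at most the largest row sum of $M(b)$. Therefore
\[
\frac{2y}{2\delta+y}\le\rho(b)\le\frac12+\frac{2my}{\delta}.
\]
At $b=\one$, the lower bound is $2(1-2\delta)>1$, so the family is supercritical. If $\rho(b)=1$, the two bounds give $\delta/(4m)\le y\le2\delta$. Then $x^2\ge\delta/(4m)$, and $\phi^{(i)}(b)\le4\delta<1$ for $i\in J$. Also, $\kappa_i(b)\le\log2$ for $i\notin J$. Hence
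\[
\langle u,\kappa(b)\rangle\ \ge\ \frac12\log\frac{\delta}{4m}-\log(4\delta)-\sum_{i\notin J}|u_i|\log2 .
\]
For small $\delta$ the right-hand side is positive, so $\kappa(b)\notin V$. There is thus no critical $\Gamma$-tilting and, by Theorem~\ref{thm:rigid}(ii), no critical $\Gamma$-equivalent family.
\end{proof}

\subsection{Single trees in the reducible case}

Theorem~\ref{thm:fixed} decides the existence of a critical $\Gamma$-equivalent family whenever Theorem~\ref{thm:rigid}(ii) applies. It also does so in the following situation, where the root type need not be branching.

\begin{proposition}
\label{prop:aperiodic}
Let $\Gamma=\gamma\in(\N^*)^K$. Suppose that some type $k$ leads to all types, and that $\langle\gamma,N\rangle$ takes all large integer values on $\bT_i$ for each branching $i$. If $\bze$ is $\Gamma$-equivalent to a critical family, then it has a critical $\Gamma$-tilting.
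\end{proposition}

\begin{proof}
Let $\tbze$ be such a family, and let $i$ be a branching type in one of its critical classes. By Proposition~\ref{prop:local} and \eqref{eq:param}, there is $t$ such that $\tbze|_{A_i}=(\bze|_{A_i})[t\gamma]$. On $\bT_k$, we can write $\tilde P(T)=P(T)f(\langle\gamma,N(T)\rangle)$. Fix a context with root type $k$ and a single hole of type $i$. Filling it shows that $f(n)=\alpha e^{tn}$ for some $\alpha>0$ and all large $n$.

Only finitely many trees have a given value of $\langle\gamma,N\rangle$, so $Z_k(t\gamma)<\infty$. Since $k$ leads to all types, each $Z_j(t\gamma)$ is at most a constant times $Z_k(t\gamma)$. Hence $t\gamma\in\cD$. The family $\bze[t\gamma]$ has spectral radius at most $1$ and agrees with $\tbze$ on $A_i$, so it is critical.
\end{proof}

\begin{example}
It is suggested in \cite[(Q.5)]{The23} that (A.3) can be dropped. Theorem~\ref{thm:main} confirms this under \ref{H1}, but it is false in general, even with a branching type. Take $\Gamma=(1,1)$, $p\in(0,1)$ and
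\[
\phi^{(1)}(b)=pb_1+\frac{1-p}2(1+b_2),\qquad\phi^{(2)}(b)=\frac{4+b_2+b_2^2}6 .
\]
Then (A.1), (A.2) and (B) hold. We have $t\one\in\cD$ if and only if $e^t\le\max_{x>0}6x/(4+x+x^2)=6/5$ and $pe^t<1$. By Theorem~\ref{thm:fixed}(i) and Proposition~\ref{prop:aperiodic}, a critical $\Gamma$-equivalent family exists if and only if $p<5/6$.
\end{example}

\begin{example}
\label{ex:nontilt}
For single trees of general reducible families, tiltings do not suffice. Take $\Gamma=(1,1,1)$ and
\[
\phi^{(1)}(b)=\frac{8+b_1^2+b_2}{10},\qquad\phi^{(2)}(b)=1,\qquad\phi^{(3)}(b)=\psi(b_2),
\]
where $\psi$ has radius of convergence $1$. The restriction to the core $\{1,2\}$ is entire and subcritical. By Theorems~\ref{thm:rigid}(ii) and~\ref{thm:fixed}(i), it has a unique critical equivalent family, for which $b_2=e^{t^*}>1$. Leaving $\zeta^{(3)}$ unchanged extends it to a critical family $\Gamma$-equivalent to $\bze$. No tilting $\bze_b$ extends it, since $\zeta_b^{(1)}$ determines $b_2$, and $\psi(e^{t^*})=\infty$.
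\end{example}

\section{The set of critical distributions}
\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By irreducibility, inserting trees in contexts with one hole shows that the root type $1$ can be replaced by any other in the definition of $W$. It follows that $\cD+W^\perp=\cD$. By \eqref{eq:change}, $\bze[c]=\bze[c']$ if and only if $c-c'\in W^\perp$. Let $V_0$ be a complement of $V\cap W^\perp$ in $V$. Its dimension $r$ is at least $1$, since $\Gamma$ is effective.

By Lemma~\ref{lem:closed}, the convex set $Q=V_0\cap\cD$ is closed and contains no line. By Theorem~\ref{thm:rigid}(ii), \eqref{eq:param}, Lemma~\ref{lem:boundary} and \ref{H2}, the map $c\mapsto\bze[c]$ is a bijection from $V_0\cap\partial\cD$ onto $\cC$.

\emph{This map is a homeomorphism.} Let $c_n\to c$ in $\partial\cD$. By \eqref{eq:bound}, the sequence $Z(c_n)$ is bounded. By Fatou's lemma, any limit point $b$ satisfies $b\ge Z(c)$ and $e^{c_i}\phi^{(i)}(b)\le b_i$ for all $i$. Lemma~\ref{lem:strict} gives $b=Z(c)$. Since $\bze[c]$ is given by \eqref{eq:onA} with $b=Z(c)$, we get $\bze[c_n]\to\bze[c]$. Conversely, by \eqref{eq:change}, each number $\langle c,N(T)-N(T')\rangle$, for $T,T'\in\bT_1$, is a continuous function of $\bze[c]$. Finitely many of them determine $c\in V_0$ linearly.

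\emph{The space $V$ misses $\inte\cD$ exactly in case (i).} If $\bze$ is subcritical, then $\zero\in\inte\cD$ by \ref{H2} and Lemma~\ref{lem:boundary}. If it is supercritical, the same holds by Lemma~\ref{lem:strict} with $b=\one$.

Suppose that $\bze$ is critical, with left Perron eigenvector $a>\zero$. Jensen's inequality gives $\kappa(e^\theta)\le(I-M)\theta$ for $e^\theta\in\Omega$. So $\langle a,\cdot\rangle$ is nonpositive on $\cD$ and negative on $\inte\cD$. If $a\perp V$, then $V$ misses $\inte\cD$. Otherwise, choose $\gamma\in V$ with $\langle a,\gamma+\one\rangle=0$. The range of $I-M$ is $a^\perp$, and its kernel contains a positive vector. So $(I-M)\theta=\gamma+\one$ for some $\theta\le\zero$. Since $M$ is finite, as $s\downarrow0$,
\[
\kappa(e^{s\theta})=s(\gamma+\one)+o(s).
\]
For small $s>0$, this point of $\cD$ exceeds $s\gamma$ in every coordinate. Hence $s\gamma\in\inte\cD$.

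\emph{Case (i).} Suppose that $c\in Q\setminus\{\zero\}$, and let $b=\sqrt{Z(c)}$. The Cauchy--Schwarz inequality gives $b\in\Omega$ and $\kappa(b)\ge c/2$. Since $\langle c,N\rangle$ is not constant on $\bT_1$, it also gives $Z_1(c/2)<b_1$. By Lemma~\ref{lem:strict}, $c/2\in V\cap\inte\cD$, a contradiction. So $Q=\{\zero\}$ and $\cC=\{\bze\}$.

\emph{Case (ii).} Now $V_0$ meets $\inte\cD$. So $Q$ has nonempty interior in $V_0$, and its boundary in $V_0$ is $V_0\cap\partial\cD$. The boundary of a closed convex subset of $\R^r$ with nonempty interior and no line is homeomorphic to $\mathbb S^{r-1}$ if the set is bounded, and to $\R^{r-1}$ otherwise \cite[Chapter I]{Bus58}.

The set $Q$ is unbounded if and only if it contains $\{-t\gamma:t\ge0\}$ for some $\gamma\in V_0\setminus\{\zero\}$. By Lemma~\ref{lem:closed}, this implies that $\langle\gamma,N\rangle$ is bounded below on $\bT_1$. Conversely, such a bound gives $Z_1(-t\gamma)<\infty$ for $t\ge0$, hence $-t\gamma\in\cD$ by irreducibility.
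\end{proof}

Finally, in the uniqueness statement of \cite{The23}, where all types are branching, irreducibility can be replaced by an exact condition.

\begin{proposition}
Suppose that all types are branching, that $V=\R\gamma$ with $\gamma>\zero$, and that a critical $\Gamma$-equivalent family exists. It is unique if and only if the type graph is connected as an undirected graph.
\end{proposition}

\begin{proof}
Let $\tbze$ be such a family. By Proposition~\ref{prop:local}, for each $i$ there is $t_i$ such that $\tilde P/P$ is proportional to $e^{t_i\langle\gamma,N\rangle}$ on $\bT_j$, for every $j\in A_i$. Since $\langle\gamma,N\rangle$ is not constant on $\bT_j$, we have $t_i=t_j$ whenever $i\to j$. If the graph is connected, all the $t_i$ equal some $t$. The $\tbze$-BGW trees are almost surely finite, so $t\gamma\in\cD$ and $\tbze=\bze[t\gamma]$. Theorem~\ref{thm:fixed}(i) gives uniqueness.

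If the graph is not connected, keep $\tbze$ on a component where it is critical, and use $\bze[-s\gamma]$ on the other components. Distinct values of $s>0$ give distinct critical $\Gamma$-equivalent families.
\end{proof}

\section{Open questions}
\label{sec:questions}

\begin{enumerate}[label=(\textbf{Q.\arabic*}),leftmargin=3.8em]
\item For forests, Theorems~\ref{thm:rigid} and~\ref{thm:fixed} decide existence for every pair $(\bze,\Gamma)$. For single trees, we have decided it when $\bze$ is irreducible, when a branching type leads to all types, under \ref{H1}--\ref{H3}, and in the setting of Proposition~\ref{prop:aperiodic}. For the remaining reducible families, our criterion is sufficient, and Example~\ref{ex:nontilt} shows that it need not be necessary. Is there an explicit exact criterion there?
\item When $\bze$ is irreducible and \ref{H2} fails, $\partial\cD$ splits into critical and heavy points. Which such partitions can occur?
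\end{enumerate}

\end{document}
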